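# Quantum-limited phase stabilization of multicore fibers with any number of cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multicore fiber can carry high-dimensional quantum states only while the relative phases of its cores are held fixed. Locks demonstrated on installed four-core fibers rely on fringe scans or calibration breaks, and photon-optimal locks have been demonstrated only for two paths. We determine the photon cost of locking $d$ cores. If each phase diffuses at rate $D$ and the receiver collects $R=dDN$ laser photons per second, no strategy has an error rate below $(1-1/d)/(2\sqrt N+2)$. We then give a lock that uses a passive interferometer and one fixed phase step per detected photon. For $N\ge1.6\times10^5$, its long-run error rate is at most $(1-1/d)(1+4N^{-1/4})/(2\sqrt N)$, for every $d$ and from any initial phases. It therefore reaches the limit uniformly in the number of cores, with no scan or re-locking stage. Any network of two-path locks needs asymptotically at least $2(1-1/d)$ times more photons. The work is theoretical, and the bounds are proved without linearization.

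## Introduction

Uncoupled multicore fibers (MCFs) are a natural channel for path-encoded qudits, because cores in a common cladding drift slowly relative to each other [1]. The remaining drift must still be corrected. Bacco et al. [2] stabilized four cores of an installed fiber in L'Aquila with a cascade of three two-path interferometers. Each loop scans a fringe, approaches a set point, and starts again when the lock is lost. They proposed extending the method to more cores, but did not quantify the resulting error or optical power.

Later experiments include key distribution over 52 km using two cores [3], entanglement distribution over 80 km [4], and sub-femtosecond link stabilization [5]. Key distribution using all four cores of an installed fiber has also been shown, with 100 ms transmission windows separated by checks and perturb-and-observe calibration [6].

A weak reference signal, or pilot, is desirable because its light leaks into the quantum channel. For a single diffusing phase, the tracking limit is known [7]. Hacker et al. [8] locked a two-path interferometer by applying a fixed step at each detection, and Liu et al. [9] reached the two-path shot-noise limit with a Bayesian estimator. Both analyses use small-error or Gaussian approximations. For many small static phases, Zernike phase contrast [10] attains the quantum Fisher information [11,12]. Related phase-to-intensity mappings have been used to lock bright fiber arrays [13].

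These results concern one phase, or operation close to lock, or bright light. In a many-core lock, some cores may slip into antiphase, and the interference used as a reference may vanish. To our knowledge, no such lock has been proved to reach the quantum limit.

In this work we prove a lower bound for all strategies and a matching upper bound for an explicit lock. The lock combines Zernike's filter with the per-photon step of [8]. The lower bound adapts the waveform Cramér–Rao method [14] and known treatments of loss and adaptivity [15–17] to a periodic error with many phases. The main new step is a Lyapunov function that controls the loop over the whole phase space, with constants independent of $d$.

## Proposed setup

**Channel.** The fiber has $d\ge2$ uncoupled cores with equal transmissivity $\eta<1$ and aligned polarizations. Their phases $\varphi_j(t)$ are independent Wiener processes whose variance grows at rate $D$. This is the noise model of [8,9], applied to each core. An arbitrary independent phase common to all cores may be added.

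Let $\theta_j$ be the phase of core $j$ after correction. We write $\delta=1/d$, denote the average over cores by $\langle\cdot\rangle$, and set

$$z_j=e^{i\theta_j},\qquad m=\langle z\rangle,\qquad F=|m|^2,\qquad u=1-F. \tag{1}$$

Every state with equal power in all cores arrives with fidelity $F$. Thus $u$ is the error rate in any basis unbiased to the core basis.

The received pilot flux, summed over cores, is $R$. We define

$$N=\frac{R}{dD},\qquad u_*=\frac{1-\delta}{2\sqrt N}. \tag{2}$$

**Receiver.** A laser pilot is divided equally among the cores. At the receiver it passes through the same $d$ phase shifters as the quantum signal, and is then separated from that signal. It is split equally between two filters, labelled $s=\pm1$.

In each filter, a balanced multiport directs the uniform superposition of the cores to one port. The amplitude in that port is multiplied by $-is\gamma$, with $0<\gamma<1$, using an attenuator and a fixed phase offset. The inverse multiport follows, with a photon counter on each output. Detector $(k,s)$ then clicks at the rate

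$$\frac{R}{2d}\Big(|z_k-m-is\gamma m|^2+b\Big), \tag{3}$$

where $bR$ is the total rate of background counts. No local oscillator is used.

**Control rule.** When detector $(k,s)$ clicks, the controller applies

$$\theta_k\to\theta_k+s\varepsilon,\qquad\text{where}\quad \sin\frac\varepsilon2=\frac1{2\sqrt{N\beta}},\quad \beta=\gamma^2+b. \tag{4}$$

The same rule performs both acquisition and tracking.

**General strategies.** For the lower bound, time is divided into slots of arbitrary length $\tau$. Light sent in a slot acquires the phases at the start of that slot, and the error is evaluated at slot ends. Continuous operation is the limit $\tau\to0$. The mean number of received photons per slot is at most $R\tau$, distributed among the cores in any way. The two parties may use a shared phase reference, quantum memory, joint measurements and instantaneous feedback to choose the correcting phases.

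A *two-path network* is a more restricted strategy with a laser pilot. Passive taps divide the received light among interferometers, each fed by only two cores, whose outputs are counted or discarded. The settings may be adaptive, and all counts may be processed jointly. This class contains every arrangement that applies the locks of [8,9] to pairs of cores.

## Results

From here on, proofs use time units in which $D=1$. Define

$$w_j=z_j-m,\qquad r_j=|w_j|^2,\qquad x_j+iy_j=m^*z_j,$$

$$X=\langle(x-F)^2\rangle,\qquad Y=\langle y^2\rangle,\qquad Q=\langle r^2\rangle .$$

Then $\langle w\rangle=0$, $\langle r\rangle=u$, $x_j-F=(u-r_j)/2$ and $(x_j-F)^2+y_j^2=Fr_j$. It follows that

$$X+Y=Fu,\qquad u=Y+X+u^2,\qquad Q=4X+u^2, \tag{5}$$

$$4\langle ry^2\rangle=(4-2u)Q-\langle r^3\rangle-u^3. \tag{6}$$

### The quantum limit

**Theorem 1.** *Let the initial phases be uniformly random. At any time, every strategy satisfies*

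$$\mathbb E\,u\ \ge\ \frac{1-\delta}{2\sqrt{N'}+2}, \tag{7}$$

*where*

- *(a) $N'=N/(1-\eta)$ for arbitrary pilot states, including entangled ones;*
- *(b) $N'=N$ for laser pilots, meaning coherent states and their mixtures;*
- *(c) $N'=N/[2(1-\delta)]$ for two-path networks.*

*Proof.* We may reveal the common phase to the receiver, and so set it to zero. Purify the strategy, so that it consists of isometries and the correction is read from a register at the final time $T$. In each slot, each core acts as an isometry $V$ into a received mode and a fresh lost mode.

Let $\omega$ list the phases at the slot boundaries $t_i$. Its density $p(\omega)$ is uniform in the initial phases and Gaussian in the increments. Fix a core $j$ with coordinate vector $e_j$, and for $\mu>0$ put

$$v=e_j-\delta(1,\dots,1),\qquad h(t)=e^{-\mu(T-t)}.$$

Let $\omega_a$ be the shifted history $\varphi(t_i)+a\,h(t_i)v$. Let $\Psi_a(\omega)$ be the final state for this history, with an extra phase $-a\,h(t_i)v_k\,\eta/(1-\eta)$ applied to the lost mode of core $k$ in slot $i$. These extra phases do not affect the correction.

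Consider the unit vector $\Xi_a(\omega)=\sqrt{p(\omega_a)}\,\Psi_a(\omega)$. For a smooth periodic real function $O$, let $\hat O$ multiply by $O(\theta)$, where $\theta$ is computed from the unshifted $\omega$ and the register. A change of variables gives $\langle\Xi_a|\hat O|\Xi_a\rangle=\mathbb E\,O(\theta-av)$. Differentiating at $a=0$ and applying Cauchy–Schwarz, we obtain

$$(\mathbb E\,\partial_vO)^2\le J_j\,\mathbb E\,O^2, \tag{8}$$

$$J_j=4\|\partial_a\Xi\|^2=|v|^2\sum_i\frac{[h(t_{i+1})-h(t_i)]^2}{\tau}+4\,\mathbb E\|\partial_a\Psi\|^2 .$$

There is no cross term because $\Psi_a$ is normalized. The first term is at most $(1-\delta)\int_0^T\dot h^2dt\le(1-\delta)\mu/2$.

The vector $\partial_a\Psi$ is a sum over slots and cores. In each summand, one $V$ is replaced by $i\,h(t_i)v_kKV$, where

$$K=\frac{n_{\rm rec}-\eta n}{1-\eta},\qquad n=n_{\rm rec}+n_{\rm lost}.$$

Given the launched photon number $n$, the received number $n_{\rm rec}$ is binomial. Hence $V^\dagger KV=0$ and $V^\dagger K^2V=\eta n/(1-\eta)$. The first identity makes distinct summands orthogonal. If $\bar n_{ik}$ is the mean received photon number in slot $i$ and core $k$, then

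$$4\,\mathbb E\|\partial_a\Psi\|^2=\frac4{1-\eta}\sum_{i,k}h(t_i)^2v_k^2\,\bar n_{ik}.$$

For each $k$, the sum of $v_k^2$ over $j$ is $1-\delta$. Also $\sum_k\bar n_{ik}\le dN\tau$, and the sum of $\tau h(t_i)^2$ over slots is at most $1/(2\mu)$. Choosing $\mu=2\sqrt{N'}$, we find in case (a)

$$\sum_jJ_j\le(d-1)\Big(\frac\mu2+\frac{2N'}\mu\Big)=2(d-1)\sqrt{N'}. \tag{9}$$

In case (b), the same received states can be produced by a brighter laser and an arbitrarily small transmissivity. Letting $\eta\to0$ gives (9) with $N'=N$.

In case (c), the record is classical, and (8) holds with its Fisher information in place of $4\|\partial_a\Psi\|^2$. This information is the sum over slots of the expected conditional Poisson informations. Consider an interferometer that receives a mean of $\bar n$ photons from cores $k$ and $l$ and has output amplitudes $o_q$. Its counts are unchanged if $(v_k+v_l)/2$ is subtracted from both $v_k$ and $v_l$. It therefore contributes

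$$\sum_q\frac{(\partial_a|o_q|^2)^2}{|o_q|^2}\le4\sum_q|\partial_ao_q|^2\le\bar n\,h^2(v_k-v_l)^2 .$$

The sum of $(v_k-v_l)^2$ over $j$ is $2$. This replaces the factor $4(1-\delta)/(1-\eta)$ above, and gives (9) with the stated $N'$.

Finally, $\partial_vF=\partial_jF=-2\delta y_j$ and $\sum_j\partial_j^2F=-2(F-\delta)$. Take $O=\partial_jF$ in (8) and sum over $j$ with Cauchy–Schwarz. Since $Y\le u$,

$$(1-\delta-\mathbb Eu)^2\le\delta\,\mathbb EY\sum_jJ_j\le2(1-\delta)\sqrt{N'}\;\mathbb Eu .$$

The left side is at least $(1-\delta)^2-2(1-\delta)\mathbb Eu$, which gives (7). ∎

### Performance of the lock

A bar now denotes the expectation averaged over the time interval $[0,T]$.

**Theorem 2.** *Let $\kappa=1/(\gamma\sqrt{N\beta})$, and suppose that $\beta\le1/10$ and $\kappa\le1/4$. For every $d\ge2$, all initial phases and every $T>0$, the lock (3)–(4) satisfies*

$$\bar u\ \le\ \frac{1}{1-7\beta-\kappa/4}\left[u_*\sqrt{1+\frac b{\gamma^2}}+\frac3N+\frac{3\beta\ln(d+1)}{DT}\right]. \tag{10}$$

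The proof uses the decomposition $u=Y+(X+u^2)$. The evolution of $F$ bounds $Y$ with the optimal constant. The remainder accounts for antiphase cores and loss of the reference, and is bounded by a Lyapunov function.

*Proof.* **Step 1: the generator.** Put

$$c=1-\cos\varepsilon=\frac1{2N\beta},\qquad g=4Nc=\frac2\beta,\qquad G=4N\gamma\sin\varepsilon .$$

Then $2c=\kappa^2\gamma^2$ and $g/G=(\kappa/2)\sec(\varepsilon/2)$. The hypotheses give

$$2c\le\tfrac1{160},\qquad c/\beta\le\tfrac1{32},\qquad Gc\le\tfrac12,\qquad G\ge7g. \tag{11}$$

The click rates (3) are $\Lambda_{k,s}=\frac N2(a_k-2s\gamma y_k)$, with $a_k=r_k+\gamma^2F+b$. Define

$$A_k=1+\tfrac g2a_k=A_0+\tfrac g2r_k,\qquad B=c\,(1+u/\beta).$$

Here $1\le A_0\le2$ and $c\langle a\rangle/\beta\le B$.

All these quantities depend only on phase differences, so the common phase can be dropped. For a function $O(\vartheta)$ of a rotation angle of core $k$, with $O(0)=0$, let

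$$\mathcal R_k[O]=\tfrac12\frac{d^2O}{d\vartheta^2}(0)+\sum_s\Lambda_{k,s}O(s\varepsilon).$$

This operation is linear, and it preserves inequalities valid for $|\vartheta|\le\varepsilon$. The generator $L$ of the closed loop applies $\mathcal R_k$ to the increment of a function and sums over $k$. Primes will denote values after the rotation.

Write

$$c_\vartheta=1-\cos\vartheta,\qquad \Delta=z_k(e^{i\vartheta}-1),\qquad \alpha=y_k\sin\vartheta+(x_k-\delta)c_\vartheta .$$

Direct evaluation gives

$$\mathcal R_k[\Delta]=-\tfrac12z_k(A_k+iGy_k),\qquad \mathcal R_k[2c_\vartheta]=A_k,\qquad \mathcal R_k[c_\vartheta^2]=\frac{c\,a_k}{2\beta}. \tag{12}$$

We have $|x_k-\delta+iy_k|=|m-\delta z_k|\le1$ and $\sin^2\varepsilon\le2c$. Hence

$$S_k:=\mathcal R_k[\alpha^2]\le(A_k+Gc)\,y_k^2+\frac{c\,a_k}{2\beta}(x_k-\delta)^2. \tag{13}$$

**Step 2: the fidelity.** The increment of $F$ is

$$F'-F=2\delta\,{\rm Re}(m^*\Delta)+2\delta^2c_\vartheta=-2\delta\alpha .$$

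By (12), $LF=GY-\langle Ax\rangle+\delta\langle A\rangle$. Moreover $\langle Ax\rangle=\langle A\rangle F-gX$. With $f=F+\delta$, we obtain the exact identities

$$\begin{aligned}LF&=GY+gX-(A_0+\tfrac g2u)(F-\delta)\\&=(G-g)Y+\tfrac g2uf-A_0(F-\delta).\end{aligned} \tag{14}$$

**Step 3: the fourth moment.** We claim that

$$LQ\le-gFQ-(2G-4g)\langle ry^2\rangle+4GuY+\tfrac g2u^2+14u+2B. \tag{15}$$

Rotating core $k$ changes $w_k$ by $(1-\delta)\Delta$ and every other $w_j$ by $-\delta\Delta$. Therefore

$$\sum_jr_j(r_j'-r_j)=2r_k{\rm Re}(w_k^*\Delta)-2{\rm Re}(\langle rw^*\rangle\Delta)+2c_\vartheta[(1-2\delta)r_k+\delta u].$$

Also $r_k'-r_k=2(1-\delta)\alpha$, while $r_j'-r_j=-2\delta[{\rm Re}(w_j^*\Delta)-\delta c_\vartheta]$ for $j\ne k$. Summing the square of the latter expression over all $j$, and using $\langle w\rangle=0$, gives

$$\sum_j(r_j'-r_j)^2\le4(1-\delta)^2\alpha^2+8\delta u\,c_\vartheta+4\delta^3c_\vartheta^2 .$$

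Now $Q'-Q=\delta\sum_j[2r_j(r_j'-r_j)+(r_j'-r_j)^2]$ and $w_k^*z_k=(r_k+u)/2-iy_k$. Applying (12), we find

$$\begin{aligned}LQ\le{}&-\langle Ar(r+u)\rangle-2G\langle ry^2\rangle+M_1+M_2\\&+2(1-2\delta)\langle Ar\rangle+6\delta u\langle A\rangle+4(1-\delta)^2\langle S\rangle+2\delta^3B,\end{aligned} \tag{16}$$

where $M_1=2{\rm Re}(\langle rw^*\rangle\langle Az\rangle)$ and $M_2=2G\,{\rm Re}(i\langle rw^*\rangle\langle yz\rangle)$.

To bound these two terms, rotate all phases so that $m\ge0$, and write $w=\xi+i\zeta$. Then $r=u-2m\xi$ and $y=m\zeta$, so

$$M_2=4GF\big(\langle\xi^2\rangle\langle\zeta^2\rangle-\langle\xi\zeta\rangle^2\big)\le4GuY .$$

Furthermore, $\langle Az\rangle=\langle A\rangle m+\frac g2\langle rw\rangle$ and $|\langle rw\rangle|^2=|\langle(r-u)w\rangle|^2\le4Xu$. Since $\langle A\rangle\ge gu/2$,

$$M_1=-4X\langle A\rangle+g|\langle rw\rangle|^2\le2guX .$$

Insert these bounds, (13) and $A=A_0+\frac g2r$ into (16). Apart from $-2G\langle ry^2\rangle+4GuY$, three groups of terms remain.

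- The terms containing $A_0$ sum to at most $A_0[2+2\delta+4(1-\delta)^2]u\le12u$.
- The terms containing $c$ sum to at most $4GcY+2B\le2u+2B$.
- The other terms sum to at most
$$\tfrac g2\big[-\langle r^3\rangle-uQ+4uX+2(1-2\delta)Q+6\delta u^2+4\langle ry^2\rangle\big].$$

In the last group, $-uQ+4uX=-u^3$ by (5). Also $-4\delta Q+6\delta u^2\le u^2$, because $Q\ge u^2$ and $\delta\le1/2$. By (6), the bracket is therefore at most $8\langle ry^2\rangle-2FQ+u^2$. This proves (15).

**Step 4: loss of the reference.** The restoring term $-gFQ$ vanishes at $F=0$. To cover this region we use

$$P=(1+\delta)\ln\frac{1+\delta}{f}-u\ \ge0,$$

and claim that

$$LP\le-\tfrac g2u^2-(G-4g)\frac{uY}f+\tfrac g2\langle ry^2\rangle+2.61\,u+\tfrac{81}{32}B. \tag{17}$$

Cauchy–Schwarz gives

$$|m-\delta z_k|^2\le(\sqrt F+\delta)^2\le(1+\delta)f,\qquad \delta r_k\le\delta(1+\sqrt F)^2\le(1+\delta)f. \tag{18}$$

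Let $\chi=(F'-F)/f=-2\delta\alpha/f$. Since $|\alpha|\le\sqrt{2c}\,|m-\delta z_k|$ and $f\ge\delta$, we have $\chi^2\le6c<0.15^2$. In this range, $\chi-\ln(1+\chi)\le\frac9{16}\chi^2$. From

$$P'-P=-u\chi+(1+\delta)[\chi-\ln(1+\chi)]$$

we conclude that

$$LP\le-\frac uf\,LF+\frac98H\langle S\rangle,\qquad H=\frac{2\delta(1+\delta)}{f^2}.$$

Using $f^2\ge4\delta F$ and (18), we have

$$HF\le\frac34,\qquad Hr_k\le\frac9{2f},\qquad H(x_k-\delta)^2\le\frac92,$$

and direct expansion gives

$$\frac{F-\delta}f+HF=1-\frac{2\delta^2u}{f^2}\le1 .$$

Now substitute (13) and the second line of (14). Apart from $-\frac g2u^2-(G-g)uY/f$, there are three contributions.

- Since $Y\le Fu$,
$$A_0u\frac{F-\delta}f+\frac98(A_0+Gc)HY\le2u+\frac34\Big(\frac14+\frac9{16}\Big)u\le2.61\,u .$$
- Since $H=HF+Hu$,
$$\frac9{16}gH\langle ry^2\rangle\le\frac g2\langle ry^2\rangle+3g\frac{uY}f .$$
- The last term of (13) contributes at most $\frac{81}{32}B$.

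Adding them proves (17).

**Step 5: the Lyapunov function.** Let $W=Q+15P$, and add (15) to 15 times (17). Because $G\ge7g$ and $f\le3/2$, the coefficients of $\langle ry^2\rangle$ and $uY$ satisfy

$$-2G+11.5\,g\le0,\qquad 4G-15(G-4g)/f\le40g-6G\le0 .$$

By (5) and $X\le Fu$, we have $FQ=4X-4uX+Fu^2\ge4X-3u^2$. By (11), $B\le c+u/32$. Hence, at every point of phase space,

$$LW\le-4g\,(X+u^2)+55u+40c. \tag{19}$$

Since $Q\le4Fu+u^2\le2$ and $P$ is largest at $F=0$, we also have $0\le W\le22.5\ln(d+1)-13$.

**Step 6: time averages.** For a smooth function $O$, Dynkin's formula states that $\overline{LO}=[\mathbb E\,O(T)-\mathbb E\,O(0)]/T$. Applying it to (19) and to the first line of (14) gives

$$\overline{X+u^2}\le\frac{55}8\beta\bar u+\frac5{2N}+\frac{\beta\,[22.5\ln(d+1)-13]}{8T},$$

$$\bar Y\le\frac{2(1-\delta)}G+\frac g{2G}\bar u+\frac1{GT}.$$

Since $\sec(\varepsilon/2)\le1+c/2$,

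$$\frac{2(1-\delta)}G\le u_*\frac{\sqrt\beta}\gamma+\frac\kappa{8N},\qquad \frac g{2G}\le\frac\kappa4+\frac\beta8,\qquad \frac1G\le\frac\beta{14}.$$

Add the two averaged inequalities and use $u=Y+X+u^2$. Solving for $\bar u$ and restoring $D$ gives (10). ∎

**Corollary.** *Let $b=0$, $N\ge1.6\times10^5$ and $\gamma^2=N^{-1/4}/5$. For every $d\ge2$ and all initial phases, the lock satisfies*

$$\limsup_{T\to\infty}\bar u\le u_*\,(1+4N^{-1/4}). \tag{20}$$

*With unknown initial phases, every laser strategy has $\bar u\ge u_*/(1+N^{-1/2})$. For $d\ge4$, the lock has a strictly smaller long-run error than every two-path network.*

*Proof.* Put $\nu=N^{-1/4}\le1/20$. Then $\beta=\nu/5$, $\kappa=5\nu$ and $3/N\le12\nu^2u_*$. Theorem 2 bounds the long-run ratio $\bar u/u_*$ by

$$\frac{1+12\nu^2}{1-2.65\nu}\le1+4\nu\le1.2 .$$

The lower bound for laser strategies is Theorem 1(b). For $d\ge4$, Theorem 1(c) gives a ratio of at least $(\sqrt{2/3}+1/400)^{-1}>1.22$. ∎

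## Discussion

The two theorems determine the least laser flux that holds $d$ cores at error rate $u$:

$$R_{\min}=\frac{(d-1)^2}{4d}\,\frac D{u^2}\,[1+o(1)]\qquad(u\to0),$$

where the $o(1)$ is uniform in $d$. For $d=2$ this agrees with the two-path limit of [8,9]. For larger $d$, any network of those locks needs asymptotically at least $2(1-1/d)$ times this flux, which is a factor 1.5 for four cores and 1.89 for nineteen. Nonclassical pilots can offer little more on a long link. For 25 km at 0.2 dB/km, Theorem 1(a) allows them to lower the leading error term by at most 18%.

The cascade of [2] was operated with bright light, so we compare with it only through a linearized estimate that neglects coupling between its loops. Take $d$ to be a power of two, with each loop reading one detector at half fringe. Level $\ell$ controls $d/2^\ell$ normalized phase modes, each with Fisher information rate $I_\ell=2^{2-\ell}R/d$ and tracking variance $\sqrt{D/I_\ell}$. This gives $u\approx\sum_\ell2^{-\ell/2}/(2\sqrt N)$. The cascade would then need about $2.6\,R_{\min}$ for four cores, rising to $5.8\,R_{\min}$ for many cores.

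Theorem 2 also covers abrupt disturbances, because it holds from any initial phases. Each disturbance, whatever its size, adds at most $3\beta\ln(d+1)/[D(1-7\beta-\kappa/4)]$ to the bound on the time-integrated error. The controller does not have to detect that the lock was lost.

As an illustration with assumed parameters, take $d=4$, $D=0.1\ {\rm rad^2/s}$, $R=4\times10^4\ {\rm s^{-1}}$, $b=0.01$ and $\gamma^2=0.02$. The phase step is 18 mrad. Equation (10) guarantees a long-run error below 0.20%, while no laser strategy can go below 0.118%.

Unequal or correlated diffusion can be treated by comparison. Suppose the diffusion matrix is known and has eigenvalues between $D_-$ and $D_+$. Theorem 1 holds with $D_-$, since the excess noise can be revealed to the receiver. Theorem 2 holds with $D_+$, if the controller adds Gaussian noise that makes the diffusion isotropic. The optimal constant in this case remains open, as it does for drifts that are not Wiener processes.

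We report no measurements, and the improvement concerns photon cost and guaranteed acquisition within the stated model. The lock needs $2d$ photon counters, compared with $d-1$ photodiodes for the cascade. Its filters must be internally stable, which favors an integrated circuit. Receiver loss lowers the usable $R$, and background counts must satisfy $b\ll\gamma^2$ for the limit to be approached. We have also treated the phase shifters, including their resets by $2\pi$, as instantaneous.

In summary, a fixed interferometer and one phase step per photon lock any number of cores from any starting condition, at asymptotically the smallest photon cost possible with laser light.
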